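\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\ok}{\overline{k}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\br}[1]{\langle#1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
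\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform independence of gamma values]{Uniform independence of
  gamma values in positive~characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study the values of Thakur's Gamma function on arbitrary finite
  sets of rational points, with no condition on the denominators.  Our
  main result is an asymptotic formula for the least transcendence
  degree of $n$ such values; we also list all their linear relations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Statement of Results}

\subsection{Special Gamma Values}

Put $A := \Fq[\theta]$, $k := \Fq(\theta)$ and $k_\infty :=
\Fq(\!(1/\theta)\!)$.  Write $C_\infty$ for a completed algebraic
closure of $k_\infty$ and $\ok$ for the algebraic closure of $k$ in it.
Thakur's Gamma function \cite{Th91} is
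\[
\Gamma(z) := \frac{1}{z} \prod_{a \in A \text{ monic}}
  \left(1 + \frac{z}{a}\right)^{-1}.
\]
For $r \in k \smallsetminus A$, the value $\Gamma(r)$ depends, up to a
factor in $k^\times$, only on $r$ modulo $A$.  If $q=2$, every such
value is an algebraic multiple of the Carlitz period $\tpi$.  We
therefore assume throughout that $q > 2$.

Building on work of Sinha \cite{Si97}, Brownawell and Papanikolas
\cite{BP02} proved that these values are transcendental and that their
$\ok$-linear relations come from the bracket relations.  Anderson,
Brownawell and Papanikolas \cite{ABP04} then treated polynomial
relations.  They found in particular that $\tpi$ and the values at
\emph{all} fractions with denominator dividing a given $f$ generate a
field of transcendence degree $1 + \frac{q-2}{q-1}\#(A/f)^\times$.

We ask what can be said about an \emph{arbitrary} set of Gamma values
when only its size is known.

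\subsection{The Bracket Criterion}

For non-zero $x \in k_\infty/A$, let $\sgn(x) \in \Fq^\times$ be the
leading coefficient of the representative of $x$ in
$\theta^{-1}\Fq[\![1/\theta]\!]$.  Put $\br{x} := 1$ if $\sgn(x) = 1$
and $\br{x} := 0$ otherwise.  The group $G := \varprojlim (A/f)^\times$
acts on $k/A$ by multiplication.  We write $\alpha \thicksim \beta$
when $\alpha/\beta \in \ok^\times$.

\begin{theorem}[Anderson-Brownawell-Papanikolas {\cite{ABP04}, \S1.2}]
  \label{T:ABP}
  Let $r_1, \dots, r_n \in k \smallsetminus A$ and $m_0,\dots,m_n \in
  \ZZ$.  The monomial $\tpi^{m_0} \prod \Gamma(r_i)^{m_i}$ lies in
  $\ok$ if and only if
  \[
  m_0 + \sum m_i \br{u r_i} = 0 \quad \text{for all } u \in G.
  \]
  Monomials of this kind whose pairwise ratios are transcendental are
  $\ok$-linearly independent.
\end{theorem}

Consequently $\tpi, \Gamma(r_1), \dots, \Gamma(r_n)$ are algebraically
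independent exactly when the functions $u \mapsto \br{ur_i} -
\frac{1}{q-1}$ are linearly independent.

For Euler's function $\Gamma_{\ZZ}$ the corresponding assertion is the
Rohrlich-Lang conjecture, which we use in the following form.  Here
$\{\cdot\}$ is the fractional part.
\begin{enumerate}
\item[(RL)] For $r_1, \dots, r_n \in \QQ \smallsetminus \ZZ$, the
  numbers $\pi, \Gamma_{\ZZ}(r_1), \dots, \Gamma_{\ZZ}(r_n)$ are
  algebraically independent exactly when the functions $u \mapsto
  \{ur_i\} - \frac12$ on $\widehat{\ZZ}^\times$ are linearly
  independent.
\end{enumerate}
Proofs of (RL) based on the period theorems of OpenAI \cite{OAI} were
announced in December 2026; see Goel \cite{Go26} and Xiang
\cite{Xi26}, Prop.~3.2.  Xiang also gives an explicit transcendence
basis at each level.  We treat (RL) as a hypothesis, and only
Theorem~\ref{T:MT}(b) depends on it.

These criteria decide any one case by a computation whose size grows
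with the common denominator.  The results below are independent of the
denominators.

\subsection{Main Theorem}

Let $\gamma$ denote Euler's constant.

\begin{theorem} \label{T:MT}
  \textup{(a)} Let $d(n)$ be the least transcendence degree of
  $\ok(\Gamma(r_1), \dots, \Gamma(r_n))$ over $\ok$, where $r_1, \dots,
  r_n \in k \smallsetminus A$ are distinct modulo $A$.  Then, for fixed
  $q$ and $n \to \infty$,
  \[
  d(n) = (\kappa + o(1)) \frac{n}{\log\log n}, \qquad
  \kappa := e^{-\gamma}\, \frac{q-2}{q-1} \log q.
  \]
  \textup{(b)} Assume \textup{(RL)}.  The same formula holds for the
  values of $\Gamma_{\ZZ}$ at $n$ distinct rational points of $(0,1)$,
  with $\kappa := e^{-\gamma}/2$.
\end{theorem}

As $d(n)$ is non-decreasing, the formula can be inverted.

\begin{corollary}
  A subfield of $C_\infty$ of transcendence degree $d$ over $\ok$
  contains $\Gamma(r)$ for at most $(\kappa^{-1} + o(1))\, d \log\log
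  d$ non-zero classes $r \in k/A$, as $d \to \infty$.  The constant is
  best possible.
\end{corollary}

Small sets of Gamma values satisfy no relations at all.

\begin{theorem} \label{T:short}
  Let $q \ge 5$ and $n \le q-2$.  If $r_1, \dots, r_n \in k
  \smallsetminus A$ are distinct modulo $A$, then $\tpi, \Gamma(r_1),
  \dots, \Gamma(r_n)$ are algebraically independent over $\ok$.
\end{theorem}

The reflection formula $\prod_{\eps \in \Fq^\times} \Gamma(\eps r)
\thicksim \tpi$ shows that the bound $q-2$ is sharp.

In \cite{BP02}, Cor.~1.3.4, the values with denominator dividing $f$
are shown to be linearly independent provided no prime factor of $f$ is
congruent to $1$ modulo another.  The next theorem settles every case.
Its classical model is the decomposition of Fermat Jacobians by
Koblitz-Rohrlich \cite{KR78} and Aoki \cite{Ao91}.

\begin{theorem} \label{T:pairs}
  Let $r, r' \in k \smallsetminus A$ be distinct modulo $A$.  Then
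  $\Gamma(r) \thicksim \Gamma(r')$ if and only if, modulo $A$, both lie
  in one of the following sets, where $c \in \Fq$ and $\eps \in
  \Fq^\times$ are fixed and the $a_i$ range over $\Fq^\times$:
  \begin{enumerate}
  \item[(a)] $q = 3$: \quad
    $\bigl\{ \frac{\eps}{\theta - c},\
    \frac{-\eps}{\theta - c} + \frac{1}{\theta - c - 1},\
    \frac{-\eps}{\theta - c} - \frac{1}{\theta - c - 1} \bigr\}$;
  \item[(b)] $q = 3$: \quad
    $\bigl\{ \frac{a_0}{\theta} + \frac{a_1}{\theta - 1} +
    \frac{a_2}{\theta - 2} : a_0a_1a_2 = \eps \bigr\}$;
  \item[(c)] $q = 4$: \quad
    $\bigl\{ \frac{a_0}{\theta - c} + \frac{a_1}{\theta - c - 1} :
    a_0a_1 = \eps \bigr\}$.
  \end{enumerate}
\end{theorem}

\begin{corollary}
  For $q \ge 5$, the numbers $1$, $\tpi$, $\Gamma(r)$ are
  $\ok$-linearly independent as $r$ runs through representatives of all
  the non-zero classes of $k/A$.  For $q = 3, 4$ the same is true after
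  keeping one element of each set in Theorem~\ref{T:pairs}.
\end{corollary}

Let $E_f$ be Sinha's soliton $t$-module of level $f$, of dimension
$\#(A/f)^\times/(q-1)$.  By \cite{BP02}, \S4.5, it is isogenous to
$H_f^m$, where $H_f$ is simple and $m$ is the number of classes $r$ of
exact denominator $f$ with $\Gamma(r) \thicksim \Gamma(1/f)$.  Moreover
$H_f$ and $H_g$ are isogenous exactly when $\Gamma(r) \thicksim
\Gamma(r')$ for some $r$, $r'$ of exact denominators $f$, $g$.  Hence:

\begin{corollary}
  The $t$-modules $E_f$ are simple and pairwise non-isogenous, apart
  from the following.  For $q = 3$, $E_{(\theta-c)(\theta-c-1)}$ is
  isogenous to $E_{\theta - c}^2$, and $E_{\theta^3 - \theta}$ to the
  fourth power of a Drinfeld module.  For $q = 4$,
  $E_{(\theta-c)(\theta-c-1)}$ is isogenous to the cube of a Drinfeld
  module.
\end{corollary}

Thus, up to translating $\theta$, the decomposable examples in
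\cite{BP02}, \S6, are the only ones.  Finally, relations of any bounded
length admit a finite description.

\begin{definition}
  A \emph{family of relations} consists of $a_1, \dots, a_l \in A$,
  $t_1, \dots, t_l \in k$, an integer $m_0$ and non-zero integers $m_1,
  \dots, m_l$ such that $\tpi^{m_0} \prod \Gamma(a_i y + t_i)^{m_i} \in
  \ok$ for every $y \in k$ for which no $a_iy + t_i$ lies in $A$.  The
  tuples $(a_iy + t_i \bmod A)_i$ obtained from such $y$ are its
  \emph{members}.
\end{definition}

\begin{theorem} \label{T:fam}
  For each $l$, finitely many families of relations contain as members
  all tuples $(r_1, \dots, r_l)$ of distinct non-zero classes in $k/A$
  whose Gamma values form a minimal algebraically dependent set over
  $\ok(\tpi)$.
\end{theorem}

We stress the limits of these results.  They involve no new
transcendence method, and they do not reach irrational arguments.  The
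transcendence is supplied by Theorem~\ref{T:ABP}, or by (RL); our
contribution is the control of the rank of an arbitrary set of bracket
functions.

\subsection{Outline of the Paper}

In Section~\ref{S:char} we expand the brackets in Dirichlet characters.
Sorting the characters by conductor is a familiar device; see
\cite{Ku79}, \cite{KR78}, \cite{Xi26}.  It turns each bracket function
into a pure tensor multiplied by Euler factors.

Section~\ref{S:comb} contains two combinatorial lemmas.  The first
shows that, for $n$ tensors, primes of norm much larger than $\log n$
cost a negligible part of the rank.  Its proof imitates the usual
induction for the edge-isoperimetric inequality on the cube.  The
second, in the spirit of Rokhlin's lemma, makes the Euler factors
triangular on a large subset.

Theorem~\ref{T:MT} is proved in Section~\ref{S:main} and the other
theorems in Section~\ref{S:short}.  The compactness argument for
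Theorem~\ref{T:fam} is akin to Lawrence's theorem on subgroups of a
torus \cite{La91}.  Section~\ref{S:ex} gives some examples.

\section{Brackets and Dirichlet Characters} \label{S:char}

\subsection{General Definitions}

In Sections~\ref{S:char}--\ref{S:main}, $R$ is either $A$ or $\ZZ$.
Primes, denominators and conductors are taken monic or positive.  Put
$\abs{f} := \#(R/f)$, $\varphi(f) := \#(R/f)^\times$, $U := R^\times$
and $w := \#U$.  Let $\TT$ be the fraction field of $R$ modulo $R$, and
give $G := \varprojlim (R/f)^\times$ its Haar probability measure.  Set
$B(0) := 0$ and, for $x \ne 0$,
\[
B(x) := \br{x} - \tfrac{1}{q-1} \quad (R = A), \qquad
B(x) := \{x\} - \tfrac12 \quad (R = \ZZ).
\]
For all $x \in \TT$ and all primes $P$,
\begin{equation} \label{E:dist}
\sum_{\eps \in U} B(\eps x) = 0, \qquad \sum_{Py = x} B(y) = B(x).
\end{equation}
For $\ZZ$ this is classical.  For $A$ the first identity is clear.  For
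the second, represent $x$ by a proper fraction and write $y = (x+a)/P$
with $\deg a < \deg P$.  When $a \ne 0$, $\sgn(y)$ is the leading
coefficient of $a$, so these terms cancel, and the term $a=0$ is $B(x)$.

Define $c_x(u) := B(ux)$ for $u \in G$.  For finite $S \subset \TT
\smallsetminus \{0\}$, let $\rho(S)$ be the dimension of the span of
the $c_x$, $x \in S$; it is the same over $\QQ$ and over $\CC$.  By
Theorem~\ref{T:ABP}, or by (RL), $\rho(S)$ is the transcendence degree
of the corresponding Gamma values over $\ok(\tpi)$, or over
$\overline{\QQ}(\pi)$.  So in Theorem~\ref{T:MT} we may replace the
transcendence degree by $\rho(S)$, at the cost of an error of at
most~$1$.

\subsection{Fourier Coefficients}

A character $\chi$ of $G$ is \emph{odd} if it is non-trivial on $U$.
If $b \in R$ is prime to the conductor of $\chi$, then $\chi(b)$ means
the value of the associated primitive Dirichlet character.  Put
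\[
J(\chi,x) := \int_G B(ux)\overline{\chi}(u)\,du.
\]
By \eqref{E:dist} this vanishes unless $\chi$ is odd.  Thus $\rho(S)$
is the rank of the matrix $(J(\chi,x))$ with $\chi$ odd and $x \in S$.

\begin{lemma} \label{L:four}
  Let $\chi$ be odd of conductor $\ff$.  There is a constant $L_\chi
  \ne 0$ such that, for $x = a/f$ in lowest terms, $J(\chi,x) = 0$ if
  $\ff \nmid f$, and otherwise
  \[
  J(\chi,x) = \frac{L_\chi\, \chi(a)}{\varphi(f)}
    \prod_{P \mid f,\ P \nmid \ff} (1 - \overline{\chi}(P)).
  \]
\end{lemma}

\begin{proof}
  The function $c_x$ factors through $(R/f)^\times$, which gives the
  first claim.  If $\ff \mid f$, then $J(\chi,x) =
  \chi(a)\sigma(f)/\varphi(f)$, where
  \[
  \sigma(f) := \sum_{b \in (R/f)^\times} \overline{\chi}(b) B(b/f).
  \]
  Group the terms of $\sigma(fP)$ by their residue $b$ modulo $f$ and
  apply \eqref{E:dist}.  If $P \mid f$, all lifts of $b$ are units, and
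  $\sigma(fP) = \sigma(f)$.  If $P \nmid f$, the one lift divisible by
  $P$ is missing, and $\sigma(fP) = (1 - \overline{\chi}(P))\sigma(f)$.
  Finally $L_\chi := \sigma(\ff) = \pm L(0,\overline{\chi})$.  For odd
  characters this is non-zero, by Dirichlet's theorem and the
  functional equation if $R = \ZZ$, and by Weil's Riemann hypothesis if
  $R = A$.
\end{proof}

Counting odd characters, we see that if all denominators in $S$ divide
$f$ and $\abs{f} > 2$, then
\begin{equation} \label{E:upper}
\rho(S) \le (1 - 1/w)\,\varphi(f).
\end{equation}

\subsection{Layers} \label{SS:layer}

Fix a non-empty finite set $\Sigma$ of primes, containing $2$ if $R =
\ZZ$.  The \emph{core} of $f$ is obtained by removing those primes of
$\Sigma$ which divide $f$ exactly once.  The \emph{layer} of a core $g$
consists of the fractions whose denominator has core $g$, together with
the characters whose conductor has core $g$.

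If $\ff \mid f$, then the core of $\ff$ divides that of $f$.  So the
matrix $J$ is block triangular with respect to the layers.  Let $S_g$
be the part of $S$ in the layer of $g$, and let $\rho_g$ be the rank of
the corresponding diagonal block.  Then
\begin{equation} \label{E:layers}
\rho(S) \ge \sum_g \rho_g.
\end{equation}

Fix a core $g$.  Let $\Sigma_g$ be the set of $P \in \Sigma$ with $P
\nmid g$, and let $\cP$ consist of $\Sigma_g$ and the primes dividing
$g$.  To each $P \in \cP$ we attach an exponent $e_P$, a set $X_P$
partitioned into \emph{blocks}, a set $\cC_P$ of characters, and a
vector $v_P(a) \in \CC^{\cC_P}$ for each $a \in X_P$.
\begin{enumerate}
\item[(a)] If $P \mid g$, let $P^{e_P}$ divide $g$ exactly and put $X_P
  := (R/P^{e_P})^\times$.  The blocks are the fibers of reduction
  modulo $P^{e_P - 1}$, the set $\cC_P$ consists of the primitive
  characters of $X_P$, and $v_P(a)(\psi) := \psi(a)$.
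\item[(b)] If $P \in \Sigma_g$, put $e_P := 1$.  The set $X_P := R/P$
  is a single block, and $\cC_P$ consists of all characters of
  $(R/P)^\times$.  For $\psi \ne 1$ put $v_P(a)(\psi) := \psi(a)$, with
  $\psi(0) = 0$.  For $\psi = 1$ put $v_P(0)(1) := 1$, and $v_P(a)(1)
  := -1/(\abs{P}-1)$ if $a \ne 0$.
\end{enumerate}
In both cases,
\begin{equation} \label{E:blocks}
\sum_{a \in X_P} m(a)v_P(a) = 0 \iff m \text{ is constant on each
  block.}
\end{equation}
In (a) this is Fourier inversion.  In (b) the $v_P(a)$ with $a \ne 0$
form a basis, and the sum of all the $v_P(a)$ is zero.  The size $h_P$
of a block is $\abs{P}$, except that $h_P = \abs{P}-1$ when $P$ divides
$g$ exactly once.  In that case $P \notin \Sigma$.

A fraction in the layer is uniquely $x = \sum_{P \in \cP}
a_P(x)/P^{e_P}$ with $a_P(x) \in X_P$.  The characters in the layer are
the products $\chi = \prod \chi_P$ with $\chi_P \in \cC_P$.  Put
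\[
D(\chi,x) := \{ P \in \Sigma_g : a_P(x) \ne 0,\ \chi_P = 1 \}.
\]

\begin{lemma} \label{L:layer}
  For each odd $\chi$ in the layer there is a constant $K_\chi \ne 0$
  such that, for all $x$ in the layer,
  \[
  J(\chi,x) = K_\chi \prod_{P \in \cP} v_P(a_P(x))(\chi_P)
    \prod_{P \in D(\chi,x)} (1 - \chi(P)).
  \]
\end{lemma}

\begin{proof}
  Both sides vanish if $a_P(x) = 0$ and $\chi_P \ne 1$ for some $P \in
  \Sigma_g$.  Otherwise $x = a/(\ff d)$ in lowest terms, where $\ff$ is
  the conductor and $d$ is the product of the primes in $D(\chi,x)$.
  For $P \mid \ff$ we have $a \equiv a_P(x)\, d\, \ff/P^{e_P} \bmod
  P^{e_P}$, and so
  \[
  \chi(a) = \chi(d) \prod_{P \mid \ff} \chi_P(a_P(x))\,
    \chi_P(\ff/P^{e_P}).
  \]
  Insert this in Lemma~\ref{L:four}.  Each $P \mid d$ contributes
  $(\chi(P) - 1)/(\abs{P}-1)$, as required.  The factors $L_\chi$,
  $1/\varphi(\ff)$ and $\chi_P(\ff/P^{e_P})$ make up $K_\chi$.
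\end{proof}

\section{Two Combinatorial Lemmas} \label{S:comb}

\subsection{Ranks of Sets of Tensors}

Consider finitely many sets $X_P$, each partitioned into blocks of size
$h_P \ge 2$ and equipped with vectors $v_P(a)$ satisfying
\eqref{E:blocks}.  For $T \subset \prod X_P$, let $\rank T$ be the
dimension of the span of the tensors $\bigotimes v_P(a_P)$, $(a_P) \in
T$.

\begin{lemma} \label{L:tensor}
  If $\#T \le n$ and $H \ge \log_2 n$ is a positive integer, then
  \[
  \rank T \ge \#T \left(1 - \frac{\log_2 n}{H}\right)
    \prod_{h_P \le H} \left(1 - \frac{1}{h_P}\right).
  \]
\end{lemma}

\begin{proof}
  Suppose first that every $h_P > H$.  With $m := \#T$ and $0 \log_2 0
  := 0$, we prove
  \begin{equation} \label{E:iso}
  \rank T \ge m - \frac{m \log_2 m}{H}
  \end{equation}
  by induction on the number of factors.  With no factors, $\rank T = m
  \le 1$.  Otherwise split $T$ into sets $T_a$, of sizes $m_a$,
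  according to the last coordinate $a$.  In each block $b$ discard one
  $T_a$ of least size $\mu_b$, possibly zero.  The vectors attached to
  the remaining $a$ are independent, so the ranks of the remaining
  $T_a$ add.  By induction,
  \[
  \rank T \ge m - \sum_b \mu_b - \frac1H \sum_a m_a \log_2 m_a.
  \]
  At most one $m_a$ exceeds $m/2$.  Hence each block $b$ contains at
  least $H$ elements $a$ with $\mu_b \le m_a \le m/2$, and
  \[
  H \sum_b \mu_b \le \sum_{m_a > 0} m_a \log_2 (m/m_a).
  \]
  This proves \eqref{E:iso}.

  In general, for each $P$ with $h_P \le H$, delete one element of each
  block of $X_P$, uniformly and independently at random.  For some
  outcome, at least $\#T \prod_{h_P \le H}(1 - 1/h_P)$ elements of $T$
  have no deleted coordinate.  Sort these by their coordinates at the
  $P$ with $h_P \le H$.  The ranks of the resulting classes add, and
  \eqref{E:iso} applies to each class.
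\end{proof}

\subsection{Ordering Residue Classes}

Fix a generator $\eps$ of $U$.  For a prime power $Q^e$, give $X :=
(R/Q^e)^\times$ the blocks of \S\ref{SS:layer}(a).  Let $\cD \subset R$
be the set of products $\eps^i \prod_{P \in I} P$ with $i \in \{0,1\}$
and $I \subset \Sigma \smallsetminus \{Q\}$.

\begin{lemma} \label{L:order}
  Let $0 < \delta < 1$.  There is an $N_0 = N_0(\Sigma,\delta)$ such
  that, whenever $\abs{Q^e} \ge N_0$, there is a random subset $Y
  \subset X$ with the following properties.
  \begin{enumerate}
  \item[(a)] Each element of $X$ lies in $Y$ with probability at least
    \[
    (1-\delta)^2 (1 - 1/w)(1 - 1/\abs{Q}).
    \]
  \item[(b)] For each non-empty $Z \subset Y$ there are $y \in Z$ and
    $y'$ in the block of $y$ such that $y \notin dZ$ for all $d \in \cD
    \smallsetminus \{1\}$, and $y' \notin dZ$ for all $d \in \cD$.
  \end{enumerate}
\end{lemma}

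\begin{proof}
  Put $M := Q^{\max(1,e-1)}$, $\overline{X} := (R/M)^\times$ and
  $\Sigma' := \Sigma \smallsetminus \{Q\}$.  Then $\abs{M} \ge
  N_0^{1/2}$, so $U$ injects into $\overline{X}$ when $N_0$ is large.

  As $t$ runs through the homomorphisms $\overline{X}/U \to \RR/\ZZ$,
  the vectors $(t(P))_{P \in \Sigma'}$ form a finite subgroup of
  $(\RR/\ZZ)^{\Sigma'}$.  An integer vector $(j_P)$ annihilates this
  subgroup exactly when $\prod P^{j_P}$ is congruent to an element of
  $U$ modulo $M$.  For fixed $(j_P) \ne 0$ that happens for only
  finitely many $M$.  By Weyl's criterion the subgroups become
  equidistributed as $\abs{M} \to \infty$.  There are finitely many
  possible $\Sigma'$.  So for large $N_0$ we can choose $t$ with $t(P)
  \in (0, \delta/\#\Sigma)$ for all $P \in \Sigma'$.

  All random choices below are uniform and independent.  Choose $\xi
  \in \RR/\ZZ$, and let $\lambda(y) \in [0,1)$ represent $t(y) + \xi$.
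  Choose a base point in each coset of $U$, and write $y \in
  \overline{X}$ as $\eps^{i(y)}$ times a base point, with $0 \le i(y) <
  w$.  Put
  \[
  \overline{Y} := \{ y \in \overline{X} : \lambda(y) \ge \delta,\
    i(y) \ne 0 \}.
  \]
  Each element lies in $\overline{Y}$ with probability
  $(1-\delta)(1-1/w)$.

  Suppose that $y$ and $dy$ both lie in $\overline{Y}$, with $1 \ne d
  \in \cD$.  Then the pair $(\lambda,i)$ is lexicographically larger at
  $dy$ than at $y$.  Indeed, if $d = \eps$, then $\lambda$ is unchanged
  and $i$ increases by one.  Otherwise $t(d) \in (0,\delta)$, and
  $\lambda(dy) \ge \delta$ forces $\lambda(dy) > \lambda(y)$.

  If $e \ge 2$, then $\overline{X}$ is the set of blocks.  Let $Y$ be
  the union of the blocks in $\overline{Y}$, with one random element
  deleted from each.  Given $Z$, take $y \in Z$ whose block has the
  least pair $(\lambda,i)$, and let $y'$ be the element deleted from
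  that block.  No $dZ$ with $d \ne 1$ meets the block, so (a) and (b)
  hold.

  If $e = 1$, then $X = \overline{X}$ is one block.  Choose $y' \in X$
  at random and put $Y := \overline{Y} \smallsetminus \{ d^{-1}y' : d
  \in \cD\}$.  For large $N_0$ we have $\#\cD \le \delta\, \#X$, which
  gives (a).  For (b), take $y \in Z$ with the least pair
  $(\lambda,i)$.
\end{proof}

\section{Proof of the Main Theorem} \label{S:main}

By Mertens' theorem and its analogue for $A$ (see \cite{Ro99}), the
constant $\kappa$ of Theorem~\ref{T:MT} satisfies, in both cases,
\begin{equation} \label{E:mertens}
\left(1 - \frac1w\right) \prod_{\abs{P} \le H}
  \left(1 - \frac{1}{\abs{P}}\right) = \frac{\kappa + o(1)}{\log H}
  \qquad (H \to \infty).
\end{equation}

\subsection{The Lower Bound}

Fix $0 < \delta < 1$, and take $\Sigma$ so large that
\begin{equation} \label{E:Sigma}
\prod_{P \notin \Sigma} \left(1 - \frac{1}{(\abs{P}-1)^2}\right)
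  \ge 1 - \delta.
\end{equation}
Let $N_0$ be given by Lemma~\ref{L:order}.  Let $\#S = n$ be large, and
put $H := \lceil \log n \log\log n \rceil$.

\begin{proposition} \label{P:layer}
  Suppose that the core $g$ is exactly divisible by a prime power $Q^e$
  with $\abs{Q^e} \ge N_0$.  Then
  \[
  \rho_g \ge \#S_g\, (1-\delta)^3 \Bigl(1 - \frac1w\Bigr)
    \Bigl(1 - \frac1H\Bigr) \Bigl(1 - \frac{\log_2 n}{H}\Bigr)
    \prod_{\abs{P} \le H+1} \Bigl(1 - \frac{1}{\abs{P}}\Bigr).
  \]
\end{proposition}

\begin{proof}
  For $x \in S_g$ put $v'(x) := \bigotimes_{P \ne Q} v_P(a_P(x))$.  We
  view it as a function of $\chi' = \prod_{P \ne Q} \chi_P$, $\chi_P
  \in \cC_P$.  For $y \in X_Q$, choose among the $x \in S_g$ with
  $a_Q(x) = y$ a maximal subset $I_y$ whose tensors $v'(x)$ are
  independent.  Let $Y \subset X_Q$ be as in Lemma~\ref{L:order}.  We
  claim that
  \begin{equation} \label{E:claim}
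  \rho_g \ge \sum_{y \in Y} \#I_y.
  \end{equation}

  If not, there are $m_x \in \CC$, for $x \in \bigcup_{y \in Y} I_y$,
  not all zero, with $\sum m_x J(\chi,x) = 0$ for every odd $\chi$ in
  the layer.  Apply Lemma~\ref{L:order}(b) to $Z := \{ a_Q(x) : m_x \ne
  0\}$ to obtain $y$ and $y'$.  By the choice of $I_y$ there is a
  $\chi'$ with
  \[
  b := \sum_{x \in I_y} m_x v'(x)(\chi') \ne 0.
  \]
  Since $Q \notin \Sigma_g$, the set $D_x := D(\psi\chi',x)$ does not
  depend on $\psi \in \cC_Q$.  In the group ring $\CC[X_Q]$ form
  \[
  \nu := \bigl(1 - \chi'(\eps)[\eps]\bigr) \sum_x m_x v'(x)(\chi')\,
    [a_Q(x)] \prod_{P \in D_x} \bigl(1 - \chi'(P)[P]\bigr).
  \]
  Every $\psi \in \cC_Q$ annihilates $\nu$.  For if $\psi\chi'$ is odd,
  then $\psi$ annihilates the sum, by Lemma~\ref{L:layer}; otherwise it
  annihilates the first factor.  By \eqref{E:blocks} the coefficients
  of $\nu$ are constant on blocks.

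  On expanding $\nu$, however, we obtain multiples of the elements
  $[dz]$ with $d \in \cD$ and $z \in Z$.  The properties of $y$ and
  $y'$ show that $[y]$ has coefficient $b$ and $[y']$ has
  coefficient~$0$.  This contradiction proves \eqref{E:claim}.

  Now take the expectation of \eqref{E:claim} and bound each $\#I_y$ by
  Lemma~\ref{L:tensor}.  We find that $\rho_g$ is at least
  \[
  \#S_g\, (1-\delta)^2 \Bigl(1 - \frac1w\Bigr)
    \Bigl(1 - \frac{\log_2 n}{H}\Bigr) \Bigl(1 - \frac{1}{\abs{Q}}\Bigr)
    \prod_{P \ne Q,\ h_P \le H} \Bigl(1 - \frac{1}{h_P}\Bigr).
  \]
  If $h_P \ne \abs{P}$, then $P \notin \Sigma$ and
  \[
  1 - \frac{1}{h_P} = \Bigl(1 - \frac{1}{\abs{P}}\Bigr)
    \Bigl(1 - \frac{1}{(\abs{P}-1)^2}\Bigr).
  \]
  The factor $1 - 1/\abs{Q}$ either occurs in the product over $\abs{P}
  \le H+1$ or exceeds $1 - 1/H$.  The proposition now follows from
  \eqref{E:Sigma}.
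\end{proof}

The fractions in the layers not covered by Proposition~\ref{P:layer}
have denominators dividing a fixed element of $R$, so their number is
bounded in terms of $\Sigma$ and $N_0$.  Since $(\log_2 n)/H \to 0$ and
$\log H = (1+o(1))\log\log n$, we conclude from \eqref{E:layers} and
\eqref{E:mertens} that
\[
\rho(S) \ge \bigl((1-\delta)^3 \kappa - o(1)\bigr) \frac{n}{\log\log n}
\]
uniformly in $S$.  As $\delta$ is arbitrary, this is the lower bound in
Theorem~\ref{T:MT}.

\subsection{The Upper Bound}

Let $M$ be the product of the primes with $\abs{P} \le c \log n$.  We
fix $c > 0$ so small that $\abs{M} \le n^{1/4}$ for large $n$, which is
possible by Chebyshev's estimate and its analogue for $A$.  By
\eqref{E:mertens} it suffices to find $S$ with $\#S \ge n$ and
\begin{equation} \label{E:want}
\rho(S) \le (1 + o(1))\, n\, (1 - 1/w)\, \varphi(M)/\abs{M}.
\end{equation}

If $R = \ZZ$, let $f$ be the least multiple of $M$ exceeding $n$, and
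let $S$ consist of all non-zero classes with denominator dividing $f$.
Then $f = (1+o(1))n$ and $\varphi(f)/f \le \varphi(M)/M$, so
\eqref{E:upper} gives \eqref{E:want}.

If $R = A$, choose $m$ with $n^{2/3} \le \abs{M}q^m < qn^{2/3}$ and put
\[
j := \left\lceil \frac{n}{\abs{M}(q^m - 1)} \right\rceil.
\]
Then $j \to \infty$ and $j = O(n^{1/3})$, while $q^m \ge n^{5/12}$.  So
for large $n$ there are distinct primes $Q_1, \dots, Q_j$ of degree
$m$, none dividing $M$.  For each $i$ there are $\abs{M}(q^m-1)$
classes whose denominator divides $MQ_i$ but not $M$.  By
\eqref{E:upper} they have rank at most $(1-1/w)\varphi(M)(q^m-1)$.  The
union of these $j$ disjoint sets satisfies \eqref{E:want}.  This
completes the proof of Theorem~\ref{T:MT}. \qed

\section{Short Relations} \label{S:short}

From now on $R = A$, so that $U = \Fq^\times$ and $w = q-1$.  The
letter $\eps$ denotes any element of $U$.

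\subsection{Proof of Theorem~\ref{T:short}}

Let $q \ge 5$ and put $s := 1/(w-1) \le 1/3$.  Fix a non-constant $f$.
For $P^e$ dividing $f$ exactly, let $N_P \subset (A/P^e)^\times$ be the
kernel of reduction modulo $P^{e-1}$, of order $h_P \ge w$.  For $a \in
(A/f)^\times$, let $\alpha(a)$ be the average of $\chi(a)$ over the
primitive characters modulo $f$.  By orthogonality,
\[
\alpha(a) = \prod_{P \mid f} \alpha_P(a_P), \qquad
\alpha_P(b) = \begin{cases}
  1 & \text{if } b = 1, \\
  -1/(h_P - 1) & \text{if } 1 \ne b \in N_P, \\
  0 & \text{otherwise,}
\end{cases}
\]
where $a_P$ is $a$ modulo $P^e$.  The contribution of the odd
characters to this average is
\[
\beta(a) := \alpha(a) - \frac1w \sum_{\eps \in U} \alpha(\eps a).
\]
We have $\abs{\alpha(a)} \le s$ for $a \ne 1$.  Also $\alpha$ takes a
single value $\alpha_0$ on $U \smallsetminus \{1\}$, and so $\beta(1) =
(1 - 1/w)(1 - \alpha_0) > 0$.

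\begin{lemma} \label{L:gram}
  If $a \ne 1$, then $\abs{\beta(a)} \le s\beta(1)$.
\end{lemma}

\begin{proof}
  The function $\beta$ sums to zero on $U$ and is constant on $U
  \smallsetminus \{1\}$.  So it equals $-s\beta(1)$ there.  Assume from
  now on that $a \notin U$.

  If $f$ is not squarefree, then $\alpha_0 = 0$ and at most one
  $\alpha(\eps a)$ is non-zero.  Hence $\abs{\beta(a)} \le (1-1/w)s =
  s\beta(1)$.

  Let $f$ be squarefree.  Call $b \in (A/f)^\times$ \emph{special} if
  $b_P \ne 1$ for exactly one $P$, and this $P$ is linear.  Then
  $\alpha(b) = -s$.  Every other $b \ne 1$ has $\abs{\alpha(b)} \le
  s^2$.  As $f$ is not linear, this gives $\beta(1) \ge
  (1-1/w)(1-s^2) = 1-s$.

  If $a$ is special at $P$, the list of values $\alpha(\eps a)$ does
  not depend on $a_P \ne 1$, up to order.  So $\beta$ is constant on
  $N_P \smallsetminus \{1\}$.  It sums to zero on $N_P$, and therefore
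  $\beta(a) = -s\beta(1)$.

  Suppose that $a$ is not special.  If two of the $\eps a$ are special,
  then $f$ is a product of two linear primes, and
  \[
  \beta(a) = s^2 - \frac{-2s + (w-2)s^2}{w} = 2s^2 \le s(1-s).
  \]
  Otherwise
  \[
  \abs{\beta(a)} \le \Bigl(1 - \frac1w\Bigr)s^2 + \frac{s + (w-2)s^2}{w}
    = \frac{s(3-s)}{w} \le s(1-s),
  \]
  the last step being equivalent to $w \ge 4$.
\end{proof}

Suppose now that $\sum m_x c_x = 0$ is a non-trivial relation with at
most $q-2$ terms.  Let $f$ be a denominator of largest degree occurring
in it, and let $a_1/f, \dots, a_l/f$ be the terms of exact denominator
$f$.  By Lemma~\ref{L:four} the vectors $(\chi(a_i))_\chi$, indexed by
the odd primitive $\chi$ modulo $f$, are dependent.  Their Gram matrix
is a positive multiple of $(\beta(a_i/a_j))$.  But $(l-1)s < 1$, so
this matrix is strictly diagonally dominant by Lemma~\ref{L:gram}, and
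hence invertible.  This contradiction and Theorem~\ref{T:ABP} prove
Theorem~\ref{T:short}. \qed

\subsection{Proof of Theorem~\ref{T:pairs}}

By Theorem~\ref{T:ABP} we must find the pairs of non-zero $x \ne y$ in
$\TT$ with $c_x = c_y$.  Replacing $u$ by $\eps u$ shows that this
condition is equivalent to
\begin{equation} \label{E:sgn}
\sgn(ux) = \sgn(uy) \quad \text{for all } u \in G.
\end{equation}
By Theorem~\ref{T:short} there are no such pairs unless $q \le 4$.

Call a prime power dividing a denominator exactly a \emph{small} factor
if it has degree one, and a \emph{large} factor otherwise.

\begin{lemma} \label{L:large}
  Let $\deg P^e \ge 2$, and let $\eta$ be a character of $U$.  There
  are primitive characters $\psi$ modulo $P^e$ restricting to $\eta$.
  If $b \in (A/P^e)^\times$ is not in $U$, they do not all take the
  same value at $b$.
\end{lemma}

\begin{proof}
  Among the characters restricting to $\eta$, the proportion of
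  imprimitive ones is $1/\abs{P}$ if $e \ge 2$, and at most $1/(q+1)$
  if $e = 1$.  So at least two thirds are primitive.  At most half take
  any given value at $b$.
\end{proof}

\subsubsection{Large Factors}
Suppose that $f := \den x$ has a large factor, at the prime $P_0$.
There is then an odd primitive character modulo $f$, and
Lemma~\ref{L:four} gives $f \mid \den y$.  So $\den y$ also has a large
factor, and by symmetry $\den y = f$.  Thus $y = ax$ with $a \in
(A/f)^\times$, and $\chi(a) = 1$ whenever $J(\chi,x) \ne 0$.  Vary one
component of an odd primitive $\chi$, keeping its restriction to $U$
fixed.  Lemma~\ref{L:large} shows that $a_P \in U$ at each large
factor.  At small factors this is automatic.

Call a system $(\eta_P)_{P \mid f}$ of characters of $U$
\emph{admissible} if $\prod \eta_P \ne 1$ and $\eta_P = 1$ for at most
one small factor $P$.  Every admissible system is obtained by
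restricting the components of some $\chi$ with $J(\chi,x) \ne 0$.  If
no small factor is exceptional, take $\chi$ primitive modulo $f$.  If
$P$ is exceptional, take $\chi$ primitive modulo $f/P$ with $\chi(P)
\ne 1$.  Lemma~\ref{L:large} allows this, since a linear polynomial is
not constant modulo a large factor.  Hence $\prod \eta_P(a_P) = 1$ for
all admissible systems.

Start from an admissible system with no exceptional small factor.  For
$P \ne P_0$ and any character $\eta$ of $U$, multiplying $\eta_P$ by
$\eta$ and $\eta_{P_0}$ by $\eta^{-1}$ gives another admissible system.
Therefore $a_P = a_{P_0}$ for all $P$, that is, $a \in U$.  Now
\eqref{E:sgn} forces $a = 1$, a contradiction.

So both denominators divide $\theta^q - \theta$.  Write $x = \sum_{c
\in \Fq} a_c/(\theta - c)$.  The group $G$ acts by scaling the $a_c$
independently, and $\sgn(x)$ is the first non-zero term of the sequence
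$\sum a_c$, $\sum ca_c$, $\sum c^2a_c, \dots$.

\subsubsection{Case $q = 3$}
Inspecting this sequence gives
\[
\sgn(x) = \begin{cases}
  a_c & \text{if } \den x = \theta - c, \\
  -a_c & \text{if } \den x = (\theta - c)(\theta - c - 1), \\
  -a_0a_1a_2 & \text{if } \den x = \theta^3 - \theta.
\end{cases}
\]
These cases are exhaustive, and the formulas apply equally to $ux$.
So the classes defined by \eqref{E:sgn} are the sets (a) and (b).

\subsubsection{Case $q = 4$}
Identify $U$ and its dual with $\FF_3$.  If $f$ is a product of $m$
distinct linear primes, the odd primitive characters modulo $f$ are the
vectors in $\{\pm1\}^m \subset \FF_3^m$ with non-zero sum.  They exist
for $1 \le m \le 4$.  So, as before, $\den x = \den y = f$ and $y =
ax$, where $a \ne 1$ is annihilated by all these vectors.  They span
$\FF_3^m$ when $m = 1, 3, 4$.  Hence $m = 2$, say
\[
x = \frac{b}{\theta - c} + \frac{b'}{\theta - c'},
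\]
and $a = (\omega,\omega^{-1})$ with $1 \ne \omega \in U$.  In $\FF_4$
we have $\sgn(x) = (bb')^{-1}$ if $b \ne b'$, and $\sgn(x) =
(c+c')(bb')^{-1}$ if $b = b'$.

If $c + c' = 1$, the sign depends only on $bb'$, and \eqref{E:sgn}
holds.  This gives the sets (c).  If $c + c' \ne 1$, choose $u$ so that
the two coefficients of $ux$ are equal.  Those of $uy$ are then unequal
with the same product, and \eqref{E:sgn} fails. \qed

\subsection{Proof of Theorem~\ref{T:fam}}

There are only countably many families.  If the theorem failed, we
could therefore choose a sequence $x^{(j)} \in \TT^l$ of minimal
dependent tuples such that each family contains only finitely many of
its terms.

The relation $\sum m_i c_{x_i} = 0$ of a minimal tuple $x$ is unique up
to scaling, and all $m_i \ne 0$.  It is determined by the set of
vectors $(B(ux_i))_i$, $u \in G$, for which there are finitely many
possibilities.  Passing to a subsequence, we may take the integers
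$m_i$ to be independent of $j$.  By a diagonal argument we may also
assume that, for each $a \in A^l$, either $a \cdot x^{(j)}$ is
eventually constant or the degree of its denominator tends to infinity.

The $a$ of the first kind form a saturated submodule $\Lambda \subset
A^l$.  Identify $A^l/\Lambda$ with $A^d$, and let $\ell_i \in A^d$ be
the image of the $i$-th basis vector.  Put $\bT := k_\infty/A$.  The
subgroup of $\bT^l$ annihilated by $\Lambda$ is
\[
V = \{ (\ell_1 \cdot Y, \dots, \ell_l \cdot Y) : Y \in \bT^d \}.
\]
As $\Lambda$ is finitely generated, all $x^{(j)}$ with $j$ large lie in
one coset $t + V$.  We take $t$ to be one of these $x^{(j)}$.

Fix a non-trivial additive character $\mathbf{e}$ of $\Fq$, and let
$\Res$ denote the coefficient of $1/\theta$.  The characters of the
compact group $\bT^l$ are $X \mapsto \mathbf{e}(\Res(a \cdot X))$, $a
\in A^l$.  For $z \in \TT$ of denominator $f$, the Ramanujan sum
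$\int_G \mathbf{e}(\Res(uz))\,du$ is $0$ or $\pm 1/\varphi(f)$.  Let
$u \in G$ and $v \in V$ be independent and Haar distributed.  Comparing
Fourier coefficients, we see that the distribution of $ux^{(j)}$
converges weakly to that of $ut + v$.

Extend $B$ to $\bT$ by the same formula.  The function $\sum m_i
B(X_i)$ vanishes at every $ux^{(j)}$, and it is locally constant where
all $X_i \ne 0$.  It follows that
\begin{equation} \label{E:ident}
\sum_i m_i B(ut_i + \ell_i \cdot Y) = 0
\end{equation}
for all $u \in G$ and $Y \in \bT^d$ such that no argument is zero.

Fix $u$; then \eqref{E:ident} holds for almost all $Y$.  Since $B$ has
mean zero, a term with $\ell_i \ne 0$ has Fourier support in $A\ell_i
\smallsetminus \{0\}$.  Group the indices according to the subspace
$k\ell_i$.  Different groups have disjoint Fourier supports, so the sum
over each group vanishes almost everywhere.  By local constancy it
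vanishes at $Y = 0$.  This holds for every $u$, and $t$ is minimal, so
there is only one group.

Hence either $d = 0$, or $d = 1$ and all $\ell_i \in A$ are non-zero.
Put $a_i := 0$ in the first case and $a_i := \ell_i$ in the second.  By
\eqref{E:ident} and Theorem~\ref{T:ABP}, the $a_i$, $t_i$, $m_i$ and
the integer $m_0 := -\sum m_i \br{t_i}$ form a family of relations.  It
contains $x^{(j)}$ for all large $j$, a contradiction. \qed

\section{Examples} \label{S:ex}

\subsection{Split Denominators}
Let $S$ consist of all non-zero classes with denominator dividing
$\theta^q - \theta$.  Then $\#S = q^q - 1$, while $\rho(S) =
(q-2)(q-1)^{q-1}$ by \cite{ABP04}.  For large $q$ the transcendence
degree is thus about $\#S/e$.  Nevertheless, for $q \ge 5$, all these
Gamma values are linearly independent, and any $q-2$ of them are
algebraically independent.  For $q = 3$ the $26$ values fall into only
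$8$ classes under~$\thicksim$.

\subsection{An Isolated Relation}
Let $q = 4$ and $\omega \in \FF_4 \smallsetminus \FF_2$.  The relation
\[
\Gamma\Bigl(\frac{1}{\theta^2 + \theta}\Bigr) \thicksim
\Gamma\Bigl(\frac{\theta + \omega}{\theta^2 + \theta}\Bigr)
\]
appears in \cite{BP02}, \S6.2.  By Theorem~\ref{T:pairs} there are only
finitely many relations of this shape, so families with all $a_i = 0$
cannot be omitted from Theorem~\ref{T:fam}.  There is no such relation
for the denominator $\theta^2 + \omega\theta$, although a rescaling of
$\theta$ carries one denominator to a constant multiple of the other.
The reason is that rescaling does not preserve monic polynomials.

\begin{thebibliography}{99}

\bibitem{ABP04} G.~W. Anderson, W.~D. Brownawell and M.~A. Papanikolas,
  \emph{Determination of the algebraic relations among special
  $\Gamma$-values in positive characteristic}, Ann. of Math.
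  \textbf{160} (2004), 237--313.

\bibitem{Ao91} N.~Aoki, \emph{Simple factors of the Jacobian of a
  Fermat curve and the Picard number of a product of Fermat curves},
  Amer. J. Math. \textbf{113} (1991), 779--833.

\bibitem{BP02} W.~D. Brownawell and M.~A. Papanikolas, \emph{Linear
  independence of Gamma values in positive characteristic}, J. Reine
  Angew. Math. \textbf{549} (2002), 91--148.

\bibitem{Go26} D.~Goel, \emph{The Rohrlich-Lang conjecture holds;
  abelian and mixed Tate periods are disjoint}, preprint, Hexagon
  2612.01638v1 (2026).

\bibitem{KR78} N.~Koblitz and D.~Rohrlich, \emph{Simple factors in the
  Jacobian of a Fermat curve}, Canad. J. Math. \textbf{30} (1978),
  1183--1205.

\bibitem{Ku79} D.~S. Kubert, \emph{The universal ordinary
  distribution}, Bull. Soc. Math. France \textbf{107} (1979), 179--202.

\bibitem{La91} J.~Lawrence, \emph{Finite unions of closed subgroups of
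  the $n$-dimensional torus}, in: Applied Geometry and Discrete
  Mathematics, Amer. Math. Soc., 1991, 433--441.

\bibitem{OAI} OpenAI, \emph{Monodromy and algebraic relations among
  periods}, preprint, December 11, 2026.

\bibitem{Ro99} M.~Rosen, \emph{A generalization of Mertens' theorem},
  J. Ramanujan Math. Soc. \textbf{14} (1999), 1--19.

\bibitem{Si97} S.~K. Sinha, \emph{Periods of $t$-motives and
  transcendence}, Duke Math. J. \textbf{88} (1997), 465--535.

\bibitem{Th91} D.~S. Thakur, \emph{Gamma functions for function fields
  and Drinfeld modules}, Ann. of Math. \textbf{134} (1991), 25--64.

\bibitem{Xi26} L.~Xiang, \emph{Joint algebraic independence of Gamma
  values, prime logarithms, odd zeta and even beta values}, preprint,
  arXiv:2612.21001 (2026).

\end{thebibliography}

\end{document}
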